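\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Stability for the damped plate equation]{A short proof of stability for an inverse source problem of the damped biharmonic plate equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the increasing stability estimate of Li, Yao, and Zhao for the inverse source problem of the damped biharmonic plate equation in three dimensions. The radial integral in the Plancherel formula is moved to the curve of complex wavenumbers, where Green's formula bounds it by the boundary data. One application of the maximum principle then accounts for the unmeasured frequencies. No Carleman, time decay, or resolvent estimates are needed. The resulting bound is also stronger: the double logarithm in the high frequency tail becomes a single logarithm, and the factor $e^{C\sigma^2}$ in the damping coefficient $\sigma$ becomes $e^{C\sqrt\sigma}$.
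\end{abstract}

\maketitle

\section{Introduction}

We study the time-harmonic damped plate equation
\begin{align}\label{eqn}
\Delta^2u(x,k)-(k^2+{\rm i}k\sigma)u(x,k)=f(x),\quad x\in\mathbb R^3,
\end{align}
with wavenumber $k>0$ and constant damping $\sigma>0$. The source $f$ is real and has compact support in the ball $B_R=\{|x|<R\}$. The inverse problem is to recover $f$ from the values of $u$, $\nabla u$, $\Delta u$, and $\nabla\Delta u$ on $\partial B_R$ for $0<k<K$.

For the Helmholtz equation, stability with multi-frequency data goes back to Bao, Lin, and Triki \cite{BLT}. Cheng, Isakov, and Lu \cite{CIL} combined analytic continuation in the wavenumber with observability for the wave equation. In \cite{LY, BLZ}, the source is instead related to the data by plane waves and the Plancherel formula. With damping, the plane waves have complex frequencies and no longer give the Fourier transform of $f$ at real points. Isakov and Lu \cite{IL} treated this case in the time domain by Carleman estimates; see \cite{YZ} for elastic waves. Taking the same route for \eqref{eqn}, Li, Yao, and Zhao \cite{LYZ} proved that if $\|f\|_{H^n(B_R)}\leq Q$ with $n\geq4$, and the size $\epsilon$ of the data is small enough, then
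\begin{align}\label{old}
\|f\|^2_{L^2(B_R)}\lesssim e^{C\sigma^2}\Big(\epsilon^2+\frac{Q^2}{K^{\frac12(n-3)}(\ln|\ln\epsilon|)^{\frac12(n-3)}}\Big).
\end{align}
Their proof, the only one known to us, uses time decay for the plate wave equation, an observability bound derived from a Carleman estimate, resolvent estimates from \cite{LYZ0}, and a continuation lemma in a slab from \cite{LZZ}.

The proof given here stays in the frequency domain. In polar coordinates, the Plancherel formula for $f$ is an integral over the positive real axis of an entire function. The path may therefore be moved to the curve $\kappa=(k^2+{\rm i}k\sigma)^{1/4}$, $k>0$, on which the integrand is controlled by the data. This curve stays within $\sqrt\sigma/2$ of the real axis, which explains the dependence on the damping. Moreover, the integral up to the point $\kappa(k)$ is analytic in the whole half-plane $\Re k>0$, so the continuation is elementary and costs only one logarithm.

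Two ingredients are borrowed. Testing against plane waves is as in \cite{BLT, LY, BLZ}, and the continuation of an integrated quadratic quantity from the slit $[0,K]$ is the idea of \cite{CIL}, where a sector is used. The closest recent work is that of Qiu, Xu, Zhao, and Zhao \cite{QXZZ}, who apply Green's formula with complex plane waves to a diffusion equation. They return to real frequencies by polynomial interpolation and obtain a logarithmic estimate without a Lipschitz term. Here the change of path is what preserves the term $\epsilon^2$, uniformly in $K$. No result from these papers is used below.

Section \ref{direct} bounds the Plancherel integrand by the boundary values of the solution. Section \ref{inverse} proves the stability estimate and deduces \eqref{old}. Throughout, $n\geq4$ is an integer, and $a\lesssim b$ means $a\leq Cb$ with $C$ depending only on $R$ and $n$.

\section{The direct source problem}\label{direct}

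Extend $f$ by zero and put $\hat f(\xi)=\int_{B_R}f(x)e^{-{\rm i}\xi\cdot x}\,{\rm d}x$ for $\xi\in\mathbb C^3$. For $k>0$, the symbol $|\xi|^4-k^2-{\rm i}k\sigma$ has no real zeros. Division by it shows that \eqref{eqn} has a unique tempered solution $u(\cdot,k)$, which lies in $H^4(\mathbb R^3)$ and depends continuously on $k$. As in \cite{LYZ}, the data are measured by
\[
\|u(x,k)\|^2_{\partial B_R}=\int_{\partial B_R}\Big((k^4+k^2)|u|^2+k^2|\nabla u|^2+(k^2+1)|\Delta u|^2+|\nabla\Delta u|^2\Big){\rm d}s.
\]

Using principal branches, define
\[
\kappa=\kappa(k)=k^{1/4}(k+{\rm i}\sigma)^{1/4},\quad \Re k\geq0.
\]
This function is continuous, is analytic for $\Re k>0$, and satisfies
\begin{align}\label{kappa1}
\kappa(0)=0,\quad \Re\kappa\geq0,\quad |\kappa|\leq\sqrt{|k|}+\sqrt\sigma.
\end{align}
For $k>0$, write $\kappa=a+{\rm i}b$, so that $0<b<a$. Then $(a^2-b^2)^2\geq\Re\kappa^4=k^2$, and hence $k\sigma=\Im\kappa^4=4ab(a^2-b^2)\geq4b^2k$. Thus
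\begin{align}\label{kappa2}
\Re\kappa\geq\sqrt k,\quad 0<\Im\kappa\leq\sqrt\sigma/2,\quad k>0.
\end{align}

We work with the entire function
\[
P(z)=\int_{\mathbb S^2}\hat f(z\theta)\hat f(-z\theta)\,{\rm d}\theta.
\]
Since $f$ is real, $P(r)=\int_{\mathbb S^2}|\hat f(r\theta)|^2{\rm d}\theta$ for real $r$.

\begin{lemma}\label{green}
Let $k>0$ and $\rho=|\kappa|^2/k=(1+\sigma^2/k^2)^{1/4}$. Then
\[
|\kappa P(\kappa)|\lesssim e^{R\sqrt\sigma}\rho^3\|u(x,k)\|^2_{\partial B_R}.
\]
\end{lemma}

\begin{proof}
The function $w=\Delta u-\kappa^2u\in H^2(\mathbb R^3)$ solves $\Delta w+\kappa^2w=f$. Let $\nu$ be the outward unit normal to $\partial B_R$. For $\theta\in\mathbb S^2$, Green's formula gives
\[
\hat f(\pm\kappa\theta)=\int_{\partial B_R}h_\pm(x,\theta)e^{\mp{\rm i}\kappa\theta\cdot x}\,{\rm d}s(x),\quad h_\pm=\partial_\nu w\pm{\rm i}\kappa(\theta\cdot\nu)w.
\]
Hence $P(\kappa)$ is the integral over $\partial B_R\times\partial B_R$ of
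\[
J(x,y)=\int_{\mathbb S^2}h_+(x,\theta)h_-(y,\theta)e^{-{\rm i}\kappa\theta\cdot(x-y)}\,{\rm d}\theta.
\]
For $r=|x-y|>0$, take spherical coordinates $(\varphi,\psi)$ on $\mathbb S^2$ with polar axis $x-y$. Then
\[
{\rm i}\kappa rJ(x,y)=\int_0^{2\pi}\!\!\int_0^\pi h_+(x,\theta)h_-(y,\theta)\,\partial_\varphi\big(e^{-{\rm i}\kappa r\cos\varphi}\big)\,{\rm d}\varphi\,{\rm d}\psi.
\]
Both $|h_\pm|$ and $|\partial_\varphi h_\pm|$ are bounded by $m=|\nabla w|+|\kappa||w|$. The exponential is bounded by $e^{R\sqrt\sigma}$, by \eqref{kappa2} and $r\leq2R$. One integration by parts in $\varphi$ therefore yields
\[
|\kappa J(x,y)|\lesssim e^{R\sqrt\sigma}\,\frac{m(x)m(y)}{|x-y|}\leq e^{R\sqrt\sigma}\,\frac{m(x)^2+m(y)^2}{2|x-y|}.
\]
Since $\int_{\partial B_R}|x-y|^{-1}{\rm d}s(y)=4\pi R$ for $x\in\partial B_R$, we get
\[
|\kappa P(\kappa)|\lesssim e^{R\sqrt\sigma}\int_{\partial B_R}m^2\,{\rm d}s.
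\]
Finally, $|\kappa|^2=\rho k$ and $\rho\geq1$ give
\[
m^2\leq4\rho^3\big(k^3|u|^2+k^2|\nabla u|^2+k|\Delta u|^2+|\nabla\Delta u|^2\big),
\]
and the lemma follows from $k^3\leq k^4+k^2$ and $k\leq k^2+1$.
\end{proof}

\section{The inverse source problem}\label{inverse}

Let $\mathcal C_Q$ be the set of real functions $f\in H^n(B_R)$ with compact support in $B_R$ and $\|f\|_{H^n(B_R)}\leq Q$. For $f\in\mathcal C_Q$, define
\[
F(z)=\int_0^z\Big(\frac{t}{1+t}\Big)^8t^2P(t)\,{\rm d}t,
\]
which is analytic for $\Re z>-1$. Without the weight $(t/(1+t))^8$, this would be a truncated Plancherel integral. The weight serves only to offset the growth of $\rho$ as $k\to0$. Its modulus is at most $\min\{1,|t|^8\}$ when $\Re t\geq0$.

The first lemma relates $F$ to the source.

\begin{lemma}\label{source}
Let $f\in\mathcal C_Q$. Then $|F(z)|\lesssim Q^2e^{2R|z|}$ for $\Re z\geq0$, and
\[
\|f\|^2_{L^2(B_R)}\lesssim|F(\kappa(k))|+e^{R\sqrt\sigma}Q^2k^{\frac32-n},\quad k>0.
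\]
\end{lemma}

\begin{proof}
The Fourier transform of $(\theta\cdot\nabla)^jf$ at $z\theta$ is $({\rm i}z)^j\hat f(z\theta)$. Taking $j=0$ and $j=n$, we obtain $|\hat f(z\theta)|\lesssim Q(1+|z|)^{-n}e^{R|\Im z|}$. Thus
\begin{align}\label{decay}
|F'(z)|\lesssim Q^2(1+|z|)^{2-2n}e^{2R|\Im z|},\quad \Re z\geq0.
\end{align}
Integration along the segment from $0$ to $z$ proves the first claim.

On the real axis, $F$ has the limit
\[
A=\lim_{t\to+\infty}F(t)=\int_{\mathbb R^3}\Big(\frac{|\xi|}{1+|\xi|}\Big)^8|\hat f(\xi)|^2\,{\rm d}\xi.
\]
Since $|\hat f(\xi)|^2\leq|B_R|\,\|f\|^2_{L^2(B_R)}$ for real $\xi$, the Plancherel formula gives
\[
(1+R)^8A\geq\int_{|\xi|>1/R}|\hat f|^2\,{\rm d}\xi\geq\Big((2\pi)^3-\Big(\frac{4\pi}{3}\Big)^2\Big)\|f\|^2_{L^2(B_R)}\geq\|f\|^2_{L^2(B_R)}.
\]
Now let $\kappa(k)=a+{\rm i}b$. By \eqref{decay}, $F(t+{\rm i}b)-F(t)\to0$ as $t\to+\infty$. Hence, by \eqref{decay} and \eqref{kappa2},
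\[
|A-F(\kappa(k))|=\Big|\int_a^\infty F'(t+{\rm i}b)\,{\rm d}t\Big|\lesssim Q^2e^{2Rb}a^{3-2n}\leq e^{R\sqrt\sigma}Q^2k^{\frac32-n}.
\]
The last two displays prove the second claim.
\end{proof}

The second lemma relates $F$ to the data.

\begin{lemma}\label{data}
Let $f\in\mathcal C_Q$ and $k\geq0$. Then
\[
|F(\kappa(k))|\lesssim(1+\sigma)^4e^{R\sqrt\sigma}\int_0^k\|u(x,\omega)\|^2_{\partial B_R}\,{\rm d}\omega.
\]
\end{lemma}

\begin{proof}
For $k>0$, differentiating $\kappa^4=k(k+{\rm i}\sigma)$ gives
\[
|\kappa'|=\frac{|2k+{\rm i}\sigma|}{4|\kappa|^3}\leq\frac{|k+{\rm i}\sigma|}{2|\kappa|^3}=\frac{\rho}{2|\kappa|}.
\]
By Lemma \ref{green},
\[
\Big|\frac{\rm d}{{\rm d}k}F(\kappa(k))\Big|\leq\min\{1,|\kappa|^8\}\,\rho\,|\kappa P(\kappa)|\lesssim e^{R\sqrt\sigma}\min\{1,|\kappa|^8\}\,\rho^4\|u(x,k)\|^2_{\partial B_R}.
\]
Considering $k\geq1$ and $k\leq1$ separately, we find
\[
\min\{1,|\kappa|^8\}\,\rho^4=\min\big\{1+\sigma^2/k^2,\ (k^2+\sigma^2)^2\big\}\leq(1+\sigma)^4.
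\]
It remains to integrate in $k$, using $F(\kappa(0))=0$.
\end{proof}

The third lemma carries smallness from $[0,K]$ to larger wavenumbers. It is a half-plane version of the continuation argument in \cite{CIL}.

\begin{lemma}\label{ac}
Let $K>0$, $0<\epsilon<Q$, and $\lambda=\ln(Q/\epsilon)$. Suppose that $g$ is continuous for $\Re k\geq0$ and analytic for $\Re k>0$, that $|g(k)|\leq Q^2e^{2R\sqrt{|k|}}$ there, and that $|g|\leq\epsilon^2$ on $[0,K]$. Then
\[
|g(L)|\leq Q^2e^{3R\sqrt L-\lambda K/L},\quad L\geq K.
\]
\end{lemma}

\begin{proof}
The map $k=\frac K2(\zeta+\zeta^{-1})$ sends the half-disk $D=\{|\zeta|<1,\ \Re\zeta>0\}$ into $\{\Re k>0\}$, and sends its boundary arc onto $[0,K]$. Put
\[
\Phi(\zeta)=g(k)e^{2\lambda\zeta-3R\sqrt k}.
\]
Since $\Re\sqrt k\geq\sqrt{|k|/2}$ and $3/\sqrt2>2$, the product $g(k)e^{-3R\sqrt k}$ is bounded in modulus by $Q^2$ and tends to zero as $|k|\to\infty$. So $\Phi$ is analytic in $D$ and continuous on $\overline D$, with $\Phi(0)=0$. On the diameter $\Re\zeta=0$ we have $|\Phi|\leq Q^2$, and on the arc we have $|\Phi|\leq\epsilon^2e^{2\lambda}=Q^2$. By the maximum principle, $|\Phi|\leq Q^2$ on $\overline D$. Evaluate this at the point $\zeta\in(0,1]$ with $k=L$, noting that $2\zeta\geq K/L$.
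\end{proof}

We can now prove the stability estimate.

\begin{theorem}\label{main}
Let $\sigma>0$, $K>0$, and $f\in\mathcal C_Q$, and let $u$ be the solution of \eqref{eqn}. If $0<\epsilon<Q$ and
\begin{align}\label{eps}
\int_0^K\|u(x,k)\|^2_{\partial B_R}\,{\rm d}k\leq\epsilon^2,
\end{align}
then
\begin{align}\label{stability}
\|f\|^2_{L^2(B_R)}\lesssim(1+\sigma)^4e^{2R\sqrt\sigma}\bigg(\epsilon^2+\frac{Q^2}{\big(K+(K\ln(Q/\epsilon))^{2/3}\big)^{n-\frac32}}\bigg).
\end{align}
In particular, \eqref{old} holds whenever $\epsilon<\min\{Q^2,e^{-1}\}$, with constants depending only on $R$ and $n$.
\end{theorem}

\begin{proof}
Let $M=C_0(1+\sigma)^4e^{2R\sqrt\sigma}$ and $g(k)=F(\kappa(k))/M$. By \eqref{kappa1} and Lemmas \ref{source} and \ref{data}, $g$ satisfies the hypotheses of Lemma \ref{ac} for a suitable $C_0=C_0(R,n)\geq1$. Choose
\[
L=\max\Big\{K,\Big(\frac{\lambda K}{4R}\Big)^{2/3}\Big\},\quad\lambda=\ln(Q/\epsilon).
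\]
If $L=K$, then $|g(L)|\leq\epsilon^2$. Otherwise $\lambda K/L=4R\sqrt L$, and Lemma \ref{ac} gives
\[
|g(L)|\leq Q^2e^{-R\sqrt L}\lesssim Q^2L^{\frac32-n}.
\]
In either case, Lemma \ref{source} with $k=L$ yields
\[
\|f\|^2_{L^2(B_R)}\lesssim M\big(\epsilon^2+Q^2L^{\frac32-n}\big),
\]
which is \eqref{stability}.

To deduce \eqref{old}, let $\epsilon<\min\{Q^2,e^{-1}\}$ and $X=K\ln|\ln\epsilon|>0$. If $X\leq1$, then \eqref{old} follows from $\|f\|_{L^2(B_R)}\leq Q$. If $X>1$, we use $\lambda\geq\frac12|\ln\epsilon|\geq\frac12\ln|\ln\epsilon|$ to bound the denominator in \eqref{stability} from below by
\[
(X/2)^{\frac{2n}{3}-1}\gtrsim X^{\frac12(n-3)}.
\]
Since $M\lesssim e^{\sigma^2}$, this proves \eqref{old}.
\end{proof}

\begin{remark}
In the arXiv version of \cite{LYZ}, the integral in \eqref{eps} is denoted by $\epsilon$ in the statement of Theorem 3.6, but enters its proof as $\epsilon^2$. We follow the latter convention, as homogeneity requires. For non-integer $n>4$, estimate \eqref{old} follows in the same way from \eqref{stability} with $\lfloor n\rfloor$ in place of $n$, because $\frac23\lfloor n\rfloor-1\geq\frac12(n-3)$.
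\end{remark}

Like \eqref{old}, estimate \eqref{stability} is the sum of a Lipschitz term and a tail that decreases as $K$ grows. Letting $\epsilon\to0$ shows that the data on any band $(0,K)$ determine $f\in\mathcal C_Q$. Letting $k\to\infty$ in Lemmas \ref{source} and \ref{data} recovers, for such $f$, the observability bound \cite[Lemma 3.1]{LYZ}, with $(1+\sigma)^4e^{R\sqrt\sigma}$ in place of $e^{C\sigma^2}$. We do not claim that the exponents in \eqref{stability} are optimal.

\end{document}
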